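\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\uLeg}{\widetilde{\mathcal{L}}}
\newcommand{\conto}{\mathrm{Cont}_0}
\newcommand{\ucont}{\widetilde{\mathrm{Cont}_0}}
\newcommand{\cleq}{\preceq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{coro*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Invariant distances via deck transformations]{Invariant distances on spaces of Legendrians via deck transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

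\begin{abstract}
Arlove proved that the universal cover of a Legendrian isotopy class has an unbounded invariant distance if it is orderable and the class contains a positive loop that extends to a loop of contactomorphisms. We give a short proof whose only input is the isotopy extension theorem. It does not need the loop to extend, so the result applies to new examples. We also shorten the proof that invariant distances on Legendrian isotopy classes are discrete.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Throughout, $(M,\xi)$ is a cooriented contact manifold, possibly open, and Legendrians are closed and connected. Fix a Legendrian $\Lambda_*$, and write $\Leg$ for its Legendrian isotopy class and $\Pi:\uLeg\to\Leg$ for the universal cover. The group $\conto$ of contactomorphisms contact isotopic to the identity acts on $\Leg$, and its universal cover $\ucont$ acts on $\uLeg$. A distance on either space is \emph{invariant} if the corresponding group acts by isometries.

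Following Eliashberg and Polterovich \cite{EP}, non-negative isotopies define a relation $\cleq$ on $\uLeg$, and $\uLeg$ is \emph{orderable} if $\cleq$ is a partial order (see Section~\ref{se:prelim}). Unbounded invariant distances on orderable $\uLeg$ were first obtained in the presence of a positive loop of contactomorphisms \cite{CS,AA}. Arlove \cite[Theorem~1.1]{A} showed that it suffices to have a positive loop of Legendrians of the form $(\varphi_t(\Lambda))_{t\in S^1}$, where $\Lambda\in\Leg$ and $(\varphi_t)_{t\in S^1}$ is any loop in $\conto$ based at the identity. We prove this theorem without the loop $(\varphi_t)$.

\begin{thm}\label{thm:main}
If $\uLeg$ is orderable and $\Leg$ contains a positive loop, then $\uLeg$ carries an unbounded invariant distance.
\end{thm}

Here is the idea. A point of $\uLeg$ is a homotopy class of paths in $\Leg$. The positive loop defines a deck transformation $\tau$, which adds a piece at the \emph{beginning} of a path. Acting by a contact isotopy, or moving up in the order, adds a piece at the \emph{end}. So $\tau$ automatically respects both the action and the order, and one can take
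\begin{equation}\label{eq:d}
\ud(x,y):=\min\{N\in\N \mid x\cleq\tau^Ny \text{ and } y\cleq\tau^Nx\},\qquad \N=\{0,1,2,\dots\}.
\end{equation}

The gain in generality is real. Let $A\in\mathrm{SL}_2(\Z)$ have infinite order, and let $M_A$ be the quotient of $J^1\T^2=\T^2\times\R^2\times\R$ by the $\Z$-action generated by
\[(q,p,u)\mapsto\big(Aq,(A^{\top})^{-1}p,u+1\big).\]
This map preserves $\ud u-p\cdot\ud q$, so $M_A$ is a cooriented contact manifold.

\begin{coro*}
Let $\Lambda_*\subset M_A$ be the image of the zero-section $Z\subset J^1\T^2$. Then $\uLeg$ carries an unbounded invariant distance, although no positive loop in $\Leg$ extends to a loop of contactomorphisms based at the identity.
\end{coro*}

\begin{proof}
We use that a non-negative Legendrian isotopy in $J^1\T^2$ from $Z$ to itself is constant \cite[Corollary~5.5]{CN1} (see also \cite{CFP}). The images of the Legendrians $\{p=0,\,u=t\}$ form a positive loop in $\Leg$. Suppose $x\cleq y\cleq x$ in $\uLeg$. By homogeneity we may assume $\Pi x=\Lambda_*$. The two non-negative isotopies then form a contractible loop at $\Lambda_*$, which lifts to a non-negative isotopy from $Z$ to itself. It is therefore constant, and $x=y$. Hence Theorem~\ref{thm:main} applies.

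Now let $(\varphi_t)_{t\in S^1}$ be a loop of contactomorphisms based at the identity, and suppose that $(\varphi_t(\Lambda))$ is positive for some $\Lambda\in\Leg$. After a conjugation, $\Lambda=\Lambda_*$. As for any loop of diffeomorphisms, each orbit $t\mapsto\varphi_t(a)$ is central in $\pi_1(M_A,a)\simeq\Z^2\rtimes_A\Z$. A central element $(v,k)$ satisfies $A^k=I$, so $k=0$. Thus the orbits lift to closed curves in $J^1\T^2$, and $(\varphi_t(\Lambda_*))$ lifts to a positive isotopy from $Z$ to itself, a contradiction.
\end{proof}

We also give a shorter, independent proof of the other result of \cite{A}.

\begin{thm}[{\cite[Theorem~1.2]{A}}]\label{thm:discrete}
Let $D$ be an invariant distance on $\uLeg$ (resp.\ on $\Leg$). There is $C>0$ such that $D(x,y)>C$ whenever $\Pi x\neq\Pi y$ (resp.\ $x\ne y$).
\end{thm}

\subsection{Discussion}
The shape of \eqref{eq:d} is due to Fraser, Polterovich and Rosen \cite[\S2.2]{FPR}, who used a periodic Reeb flow in place of $\tau$ to define a norm on a group. It was adapted to Legendrians in \cite{AA,A}, and when the loop extends we recover the distance of \cite{A} (Remark~\ref{rem:same}). The hypotheses of Theorem~\ref{thm:main} already appear in \cite{AA}, in connection with the Arnold chord conjecture.

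What we contribute is the use of $\tau$ and the shorter argument it allows. The proof in \cite[\S4]{A} introduces two $\Z$-valued selectors $\ell_\pm$ and establishes their properties in four propositions. It derives their finiteness from that of the real-valued selectors of \cite[Proposition~3.1]{AA}, and their invariance from the centrality of $[(\varphi_t)]$ in $\ucont$. Here there are no selectors, and the deck transformation replaces the central element. The one estimate needed, Proposition~\ref{prop:dominant}, is proved directly. It is the Legendrian form of the observation that positive contact isotopies are dominant \cite{EP}, \cite[\S2.1]{FPR}.

For Theorem~\ref{thm:discrete} we keep the displacement inequality of \cite[Corollary~3.3]{A}, a relative of the arguments of \cite{BIP,FPR}. We do the squeezing in one Darboux chart, which avoids constructing a neighborhood of $\Lambda_*$ contactomorphic to all of $J^1\Lambda_*$.

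\subsection{Organization of the paper}
Section~\ref{se:prelim} recalls the definitions. Theorem~\ref{thm:discrete} is proved in Section~\ref{se:discrete} and Theorem~\ref{thm:main} in Section~\ref{se:main}. Neither of these two sections uses the other.

\section{Preliminaries}\label{se:prelim}

Fix a contact form $\alpha$ defining $\xi$ and its coorientation.

\subsection{Isotopies}
Isotopies are indexed by $[0,1]$ unless stated otherwise, and contact isotopies start at the identity. A Legendrian isotopy $(\Lambda_t)$ is the family of images of a smooth family of Legendrian embeddings $j_t$ of a fixed manifold, called a parametrization. A loop is a $1$-periodic Legendrian isotopy indexed by $\R$. We use the \emph{isotopy extension theorem} \cite[Theorem~2.6.2]{G}: for every parametrization $(j_t)_{t\in[0,1]}$ there is a compactly supported contact isotopy $(\psi_t)$ with $\psi_t\circ j_0=j_t$.

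\subsection{Contact Hamiltonians}
The Hamiltonian $h_t:\Lambda_t\to\R$ of a Legendrian isotopy is defined by $h_t\circ j_t=\alpha(\partial_tj_t)$. It does not depend on the parametrization, because $\alpha$ vanishes on $T\Lambda_t$. In particular it is zero for a constant isotopy and $1$-periodic for a loop. The isotopy is \emph{positive} if all $h_t>0$, and \emph{non-negative} if all $h_t\geq0$.

\subsection{Universal covers}
The space $\uLeg$ consists of the Legendrian isotopies starting at $\Lambda_*$, up to homotopy with fixed endpoints, and $\Pi[(\Lambda_t)]=\Lambda_1$. Let $x_0\in\uLeg$ be the class of the constant isotopy. We write $*$ for concatenation, read from left to right and smoothed by a time change. Thus $x*(\Lambda_t)\in\uLeg$ is defined when $\Lambda_0=\Pi x$.

An element $g=[(\psi_t)]\in\ucont$ acts by $g[(\Lambda_t)]=[(\psi_t(\Lambda_t))]$. The action is transitive by the isotopy extension theorem. For any Legendrian isotopy $(\Lambda_t)$, consider the square of Legendrians $\psi_s(\Lambda_t)$, $(s,t)\in[0,1]^2$. Its diagonal is homotopic, with fixed endpoints, to both paths along its boundary:
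\begin{equation}\label{eq:square}
(\psi_t(\Lambda_t))\ \sim\ (\Lambda_t)*(\psi_t(\Lambda_1))\ \sim\ (\psi_t(\Lambda_0))*(\psi_1(\Lambda_t)).
\end{equation}
In particular,
\begin{equation}\label{eq:append}
gx=x*(\psi_t(\Pi x))\qquad\text{for all }x\in\uLeg.
\end{equation}

\subsection{The relation $\cleq$ and orderability}
We write $x\cleq y$ if $y=x*(\Lambda_t)$ for a non-negative isotopy $(\Lambda_t)$. This relation is reflexive and transitive. It is also $\ucont$-invariant: \eqref{eq:square} and \eqref{eq:append} give $gy=gx*(\psi_1(\Lambda_t))$, and $\psi_1$ preserves non-negativity. Orderability means that $\cleq$ is antisymmetric. Equivalently, $\Leg$ has no contractible positive loop \cite[Proposition~4.7]{CN2}.

\section{Proof of Theorem \ref{thm:discrete}}\label{se:discrete}

Fix $o\in\Lambda_*$. By the Legendrian neighborhood theorem \cite[\S2.5]{G}, there are coordinates $(q,p,u)$ on a neighborhood $U$ of $o$, centered at $o$, in which $\xi=\ker(\ud u-p\cdot\ud q)$ and $\Lambda_*\cap U=\{p=0,\,u=0\}$. Let $B\subset U$ be a closed Euclidean ball centered at $o$.

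\begin{prop}\label{prop:displace}
For every $\Lambda\in\Leg\setminus\{\Lambda_*\}$ there is a contact isotopy $(\psi_t)$ such that $\psi_t(\Lambda_*)=\Lambda_*$ for all $t$ and $\psi_1(\Lambda)\cap B=\emptyset$.
\end{prop}

\begin{proof}
As $\Lambda$ and $\Lambda_*$ are distinct closed connected submanifolds of the same dimension, some point of $\Lambda_*$ is not in $\Lambda$. Move it to $o$ by an isotopy of $\Lambda_*$, and extend this to a contact isotopy $(\eta_t)$. Then $o\notin\eta_1(\Lambda)$.

The contact vector field $q\cdot\partial_q+p\cdot\partial_p+2u\,\partial_u$ has Hamiltonian $2u-p\cdot q$ with respect to $\ud u-p\cdot \ud q$. Multiply this function by a cut-off compactly supported in $U$ and equal to $1$ near $B$, and let $(\delta_t)_{t\in\R}$ be the resulting contact flow of $M$. The Hamiltonian vanishes on $\Lambda_*$, so the flow preserves $\Lambda_*$. On $B$ we have $\delta_{-T}(q,p,u)=(e^{-T}q,e^{-T}p,e^{-2T}u)$ for $T\geq0$. Hence $\delta_{-T}(B)$ misses $\eta_1(\Lambda)$ for large $T$, and $\psi_t:=\delta_{tT}\circ\eta_t$ works.
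\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
If $D$ is a distance on $\Leg$, pull it back by $\Pi$. In both cases we have an invariant pseudo-distance $D$ on $\uLeg$ with $D(x,y)>0$ whenever $\Pi x\neq\Pi y$. Let $g\in\ucont$ be given by the short-time flow of a Hamiltonian supported in $B$ and non-zero at $o$. It pushes $o$ off $\Lambda_*$, so $C:=\frac13D(x_0,gx_0)>0$.

Let $\Pi x\neq\Pi y$. By transitivity we may assume $x=x_0$. The isotopy of Proposition~\ref{prop:displace} fixes $x_0$, so we may also assume $\Pi y\cap B=\emptyset$. Then $gy=y$ by \eqref{eq:append}, and
\[3C=D(x_0,gx_0)\leq D(x_0,y)+D(gy,gx_0)=2D(x_0,y).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{se:main}

Let $(\Lambda^t)_{t\in\R}$ be a positive loop in $\Leg$, with Hamiltonian $h_t$. After applying an element of $\conto$, we may assume $\Lambda^0=\Lambda_*$. For $T\geq0$ put $x_T:=[(\Lambda^{tT})_{t\in[0,1]}]$, so that $x_S\cleq x_T$ for $S\leq T$. Define
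\[\tau:\uLeg\to\uLeg,\qquad \tau[(\Lambda_t)]:=[(\Lambda^t)_{t\in[0,1]}*(\Lambda_t)].\]
Then $\tau^Nx_0=x_N$ for $N\in\N$. Concatenation is associative up to homotopy, so $\tau(x*\gamma)=(\tau x)*\gamma$ for every isotopy $\gamma$ starting at $\Pi x=\Pi\tau x$. By \eqref{eq:append} and the definition of $\cleq$, it follows that
\begin{equation}\label{eq:tau}
\tau g=g\tau\ \text{ for all } g\in\ucont,\qquad\text{and}\qquad x\cleq y\ \Rightarrow\ \tau x\cleq\tau y.
\end{equation}
Theorem~\ref{thm:main} is contained in the next statement.

\begin{thm}\label{thm:d}
If $\uLeg$ is orderable, then \eqref{eq:d} defines an invariant distance on $\uLeg$, and $\ud(x_0,x_k)\geq k$ for all $k\in\N$.
\end{thm}

\begin{prop}\label{prop:dominant}
Given $x,y\in\uLeg$, we have $x\cleq\tau^Ny$ for all large $N$.
\end{prop}

\begin{proof}
Since $\ucont$ acts transitively, preserves $\cleq$ and commutes with $\tau$, we may assume $x=x_0$. Write $y=gx_0$ with $g=[(\psi_t)]$. Then
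\[\tau^Ny=gx_N=[(\psi_t(\Lambda^{Nt}))],\]
and it suffices to show that this isotopy is positive for large $N$. Write $\psi_t^*\alpha=f_t\alpha$, where $f_t>0$. By the chain rule, the Hamiltonian of the isotopy at the point $\psi_t(a)$, $a\in\Lambda^{Nt}$, is
\[\alpha(\partial_t\psi_t(a))+N\,f_t(a)\,h_{Nt}(a).\]
By periodicity, $h$ has a positive lower bound and $a$ stays in the compact set $\bigcup_{s\in[0,1]}\Lambda^s$. So the expression is at least $cN-C$, with $c>0$ and $C$ independent of $t$, $a$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d}]
The map $\ud$ is finite by Proposition~\ref{prop:dominant} and symmetric by definition. It is invariant because $\ucont$ preserves $\cleq$ and commutes with $\tau$. It vanishes exactly when $x\cleq y\cleq x$, that is, when $x=y$. If $m=\ud(x,y)$ and $n=\ud(y,z)$, then \eqref{eq:tau} gives
\[x\cleq\tau^my\cleq\tau^{m+n}z\qquad\text{and}\qquad z\cleq\tau^ny\cleq\tau^{m+n}x,\]
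so $\ud(x,z)\leq m+n$.

Finally, suppose $N:=\ud(x_0,x_k)<k$. For every $T\in[N,k]$,
\[x_N\cleq x_T\cleq x_k\cleq\tau^Nx_0=x_N,\]
so $x_T=x_N$ by antisymmetry. The isotopy $(\Lambda^T)_{T\in[N,k]}$ is then constant, which contradicts its positivity.
\end{proof}

\begin{rem}\label{rem:same}
The distance $\ud$ is compatible with the order, as in \cite[Theorem~4.1]{A}. Indeed, if $x\cleq y\cleq z$ and $N=\ud(x,z)$, then $x\cleq y\cleq z\cleq\tau^Nx\cleq\tau^Ny$, so $\ud(x,y)\leq N$. Moreover, if $\Lambda^t=\varphi_t(\Lambda_*)$ for a loop $(\varphi_t)$ in $\conto$ based at the identity, then \eqref{eq:square} shows that $[(\varphi_t)]$ acts on $\uLeg$ as $\tau$. In that case $\ud$ is the distance constructed there.
\end{rem}

\end{document}
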